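# A conservation law for Ricci solitons and a short proof that shrinkers with div⁴W = 0 are rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catino, Mastrolia and Monticelli proved that a complete gradient shrinking Ricci soliton with $\operatorname{div}^4W=0$ is Einstein or a finite quotient of the product of an Einstein manifold with a Gaussian soliton. We give a short proof that does not quote the classification of shrinkers with harmonic Weyl tensor, any integral curvature estimate, or any rigidity criterion for solitons. On every gradient soliton, the Lie derivative of the connection along $\nabla f$ has zero weighted divergence. Pairing this tensor with the Schouten tensor shows directly that the Ricci tensor is parallel.

## 1. Introduction

A *shrinker* is a complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that $\operatorname{Ric}+\nabla^2f=\lambda g$ for a constant $\lambda>0$. Let $W$ be the Weyl tensor, and put $\operatorname{div}^4W=\nabla_k\nabla_j\nabla_l\nabla_iW_{ikjl}$.

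**Theorem** (Catino–Mastrolia–Monticelli [CMM, Theorem 1.1]). *A shrinker of dimension $n\ge4$ with $\operatorname{div}^4W=0$ is either Einstein or isometric to a finite quotient of $N^{n-k}\times\mathbb R^k$, $k>0$, where $N$ is Einstein and $\mathbb R^k$ is the Gaussian shrinking soliton.*

### Previous proofs

The proof in [CMM] has two halves.

The first half shows that the Cotton tensor vanishes, so that $W$ is harmonic. It uses the Cao–Chen tensor $D$, the Bach tensor and four integrability conditions. Catino and Mastrolia [CM, §3.2] later found a direct integration by parts which does this in a few lines.

The second half, which then carries most of the work, is the classification of shrinkers with harmonic Weyl tensor. It is quoted from Fernández-López–García-Río [FG] and Munteanu–Sesum [MS], and rests on the identity (see also [CWZ])
$$
\int_M|\nabla\operatorname{Ric}|^2e^{-f}=\int_M|\operatorname{div}\operatorname{Rm}|^2e^{-f}<\infty. \tag{$*$}
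$$
That route runs as follows.

1. Growth estimates for $f$ and for the volume give $\int|\operatorname{Ric}|^2e^{-\alpha f}<\infty$ for $0<\alpha<1$.
2. This bound and harmonicity of $W$ show that the right side of $(*)$ is finite.
3. The elliptic equation for $\operatorname{Ric}$ and the soliton identities for $\operatorname{Rm}$ show that the left side is finite, and then that the two sides agree.
4. From $(*)$ one deduces constant scalar curvature and radial flatness.
5. The rigidity criterion of Petersen and Wylie [PW] gives the splitting.

Yang and Zhang [YZ, §8] gave another proof of the Theorem, by computing all the iterated divergences of $\operatorname{Rm}$ and $W$. Their argument also relies on [MS] and [PW]. Kim [K] treats harmonic Weyl curvature differently, through a local classification by adapted frames.

### What is new

The statement is not new. Our contribution is to replace the second half by a direct argument. On every gradient Ricci soliton, the tensor
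$$
S_{ijk}=\nabla_jR_{ik}+\nabla_iR_{jk}-\nabla_kR_{ij}
\qquad\text{satisfies}\qquad
\nabla_k\big(e^{-f}S_{ijk}\big)=0 .
$$
This is the familiar elliptic equation for $\operatorname{Ric}$, written as a conservation law with no curvature term. It follows at once from the diffeomorphism invariance of the Ricci tensor. When the Cotton tensor vanishes, the derivative of the Schouten tensor $A$ is totally symmetric, and this gives the pointwise inequality
$$
\langle S,\nabla A\rangle\ge\tfrac14|\nabla\operatorname{Ric}|^2 .
$$
The left side is a weighted divergence, so a cutoff argument yields $\nabla\operatorname{Ric}=0$.

Once the hypothesis is written in terms of the Cotton tensor, the Riemann tensor never appears. We do not need $(*)$, either of its finiteness statements, the weights $e^{-\alpha f}$ with $\alpha<1$, volume growth, or the criterion of [PW]. The compact and noncompact cases are treated together.

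Several ingredients are borrowed, and all of them are proved in full below. Step 1 is the computation of [CM]. The bound on $\int|\operatorname{Ric}|^2e^{-f}$ in Step 3 is the easiest case of an estimate of [MS]. The inequality $|\nabla R|^2\le n|\nabla\operatorname{Ric}|^2$ plays the same role as in [FG]. Step 4 is a standard splitting argument; compare [PW, T].

## 2. Conventions and standard facts

We use orthonormal frames and sum over repeated indices. Indices after a comma are covariant derivatives in the order taken, so $T_{,jk}=\nabla_k\nabla_jT$. We omit the comma for derivatives of $f$, and write $t_+=\max(t,0)$. The scalar curvature is $R$. The Schouten and Cotton tensors are
$$
A_{ij}=R_{ij}-\frac{R}{2(n-1)}g_{ij},\qquad C_{ijk}=A_{ij,k}-A_{ik,j}.
$$
On any Riemannian manifold, the Bianchi identities give $R_{ik,k}=\frac12R_{,i}$ and $C_{iik}=0$. With the sign convention $R_{ik}=R_{ijkj}$, they also give $W_{tijk,t}=-\frac{n-3}{n-2}C_{ijk}$ (see [B, Chapter 16]). Hence
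$$
\operatorname{div}^4W=-\frac{n-3}{n-2}\,C_{ijk,kji}. \tag{1}
$$

Rescale the shrinker so that
$$
R_{ij}+f_{ij}=\tfrac12g_{ij}. \tag{2}
$$
The trace of (2) is $R+\Delta f=\frac n2$, and its divergence is $\frac12R_{,i}+(\Delta f)_{,i}+R_{ik}f_k=0$. Together they give
$$
R_{ik,k}=\tfrac12R_{,i}=R_{ik}f_k. \tag{3}
$$
By (2) and (3), $R+|\nabla f|^2-f$ is constant (Hamilton's identity). Adding a constant to $f$, we arrange that
$$
R+|\nabla f|^2=f,\qquad\text{and hence}\qquad \Delta f-|\nabla f|^2=\tfrac n2-f. \tag{4}
$$

We quote only two results about solitons. Both hold on every shrinker, and both are also used in the proofs via [MS] described above.

* **(F1)** $R\ge0$ (B.-L. Chen [C]). Thus $|\nabla f|^2\le f$, by (4).
* **(F2)** Every sublevel set $\{f\le s\}$ is compact (a consequence of Cao–Zhou [CZ, Theorem 1.1]).

## 3. Proof of the Theorem

### Step 1. The tensor $\nabla A$ is totally symmetric

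Let $u=\psi(f)$, where $\psi(t)=(s-t)_+^4$. This is a $C^3$ function, with compact support by (F2). Since $f_{ijk}=-R_{ij,k}$,
$$
u_{,ijk}=-\psi'R_{ij,k}+\psi''(f_{ij}f_k+f_{ik}f_j+f_{jk}f_i)+\psi'''f_if_jf_k .
$$
The terms with $\psi''$ and $\psi'''$ are symmetric in $j,k$, whereas $C_{ijk}$ is skew in $j,k$. Also $C_{ijk}R_{ij,k}=C_{ijk}A_{ij,k}=\frac12|C|^2$, because $C_{iik}=0$. By (1) and three integrations by parts,
$$
0=\int_M u\,C_{ijk,kji}\,dV=-\int_M u_{,ijk}C_{ijk}\,dV=\frac12\int_M\psi'(f)\,|C|^2\,dV. \tag{5}
$$
Now $\psi'(f)$ is negative on $\{f<s\}$ and zero elsewhere, and $s$ is arbitrary. Therefore $C=0$, which means that $A_{ij,k}$ is symmetric in all three indices.

### Step 2. The conservation law

Call a tensor $T$ *conserved* if $(e^{-f}T_{Ik})_{,k}=0$, where $I$ stands for all indices but the last. By (3), $\operatorname{Ric}$ is conserved.

**Lemma.** *The tensor $S_{ijk}=R_{ik,j}+R_{jk,i}-R_{ij,k}$ is conserved.*

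*Proof.* Under a variation $v$ of any metric, the Ricci tensor varies by
$$
\tfrac12\,(v_{ik,j}+v_{jk,i}-v_{ij,k})_{,k}-\tfrac12(\operatorname{tr}v)_{,ij}.
$$
This is the textbook first variation formula; see [B, Theorem 1.174]. Vary $g$ by pulling it back along the local flow of $\nabla f$. Then $v=2\nabla^2f=g-2\operatorname{Ric}$, and the Ricci tensor varies by its Lie derivative $\mathcal L_{\nabla f}\operatorname{Ric}$. Thus
$$
f_kR_{ij,k}+R_{ik}f_{kj}+R_{jk}f_{ki}=-S_{ijk,k}+R_{,ij}.
$$
On the other hand, differentiating (3) and symmetrizing gives
$$
R_{,ij}=f_k(R_{ik,j}+R_{jk,i})+R_{ik}f_{kj}+R_{jk}f_{ki}.
$$
Substituting the second equation into the first yields $S_{ijk,k}=f_kS_{ijk}$. ∎

By Step 1, the three tensors $R_{ik,j}$, $R_{jk,i}$ and $R_{ij,k}$ have the same contraction with $A_{ij,k}$. Since $|\nabla R|^2\le n|\nabla\operatorname{Ric}|^2$ and $\frac{n}{2(n-1)}\le\frac34$, we obtain
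$$
S_{ijk}A_{ij,k}=R_{ij,k}A_{ij,k}=|\nabla\operatorname{Ric}|^2-\frac{|\nabla R|^2}{2(n-1)}\ \ge\ \frac14|\nabla\operatorname{Ric}|^2. \tag{6}
$$

### Step 3. The Ricci tensor is parallel

Write $d\mu=e^{-f}dV$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. For $s>0$ put $\varphi=(1-f/s)_+$. By (F1) and (F2), $\varphi$ is Lipschitz, has compact support, and increases to $1$ as $s\to\infty$. Almost everywhere,
$$
|\nabla\varphi|\le s^{-1/2},\qquad |\nabla\varphi|\,|\nabla f|\le1 .
$$

The measure $\mu$ is finite. Indeed, (4) gives
$$
\int\varphi\,(f-\tfrac n2)\,d\mu=\int\langle\nabla\varphi,\nabla f\rangle\,d\mu\le0 .
$$
The factor $f-\frac n2$ is at least $\frac n2$ on $\{f>n\}$ and at least $-\frac n2$ elsewhere. Letting $s\to\infty$ gives $\mu\{f>n\}\le\mu\{f\le n\}<\infty$.

Let $T$ be conserved, and let $B$ be a tensor with one index fewer. The divergence of $\varphi^2e^{-f}T_{Ik}B_I$ integrates to zero. By Cauchy–Schwarz,
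$$
\Big|\int\varphi^2\,T_{Ik}B_{I,k}\,d\mu\Big|\le2\,\|\varphi T\|\,\|B\otimes\nabla\varphi\|. \tag{7}
$$
We apply this twice.

*First take $T=\operatorname{Ric}$ and $B=df$.* By (2), $R_{ik}f_{ik}=\frac12R-|\operatorname{Ric}|^2$. Using $R\le\sqrt n\,|\operatorname{Ric}|$, we get
$$
\|\varphi\operatorname{Ric}\|^2\le\frac12\int\varphi^2R\,d\mu+2\|\varphi\operatorname{Ric}\|\,\mu(M)^{1/2}
\le\Big(\frac{\sqrt n}2+2\Big)\|\varphi\operatorname{Ric}\|\,\mu(M)^{1/2}.
$$
Letting $s\to\infty$ shows that $\|\operatorname{Ric}\|<\infty$. Hence $\|A\|<\infty$.

*Now take $T=S$ and $B=A$.* By (6) and $|S|\le3|\nabla\operatorname{Ric}|$,
$$
\tfrac14\|\varphi\nabla\operatorname{Ric}\|^2\le6\,s^{-1/2}\,\|\varphi\nabla\operatorname{Ric}\|\,\|A\| .
$$
Thus $\|\varphi\nabla\operatorname{Ric}\|\le24\,s^{-1/2}\|A\|$. Letting $s\to\infty$ gives $\nabla\operatorname{Ric}=0$, by monotone convergence.

### Step 4. The splitting

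Now $R$ is constant, so $\operatorname{Ric}(\nabla f)=0$ by (3). Differentiating this and using (2) gives $\operatorname{Ric}\circ(\frac12\operatorname{Id}-\operatorname{Ric})=0$. The eigenvalues of the parallel tensor $\operatorname{Ric}$ therefore lie in $\{0,\frac12\}$. By de Rham's theorem, the universal cover is a product $N^{n-k}\times F^k$ with
$$
\operatorname{Ric}_N=\tfrac12g_N,\qquad\operatorname{Ric}_F=0 .
$$
If $k=0$, then $M$ is Einstein. Suppose that $k>0$.

Since $\nabla f\in\ker\operatorname{Ric}$, the lift of $f$ is a function on $F$, and $\nabla^2f=\frac12g_F$ there. This forces $F$ to be Euclidean [T]; we recall why. By (F2), $f$ attains its minimum, say at $o\in F$. The field $Z=2\nabla f$ satisfies $Z(o)=0$ and $\nabla Z=\operatorname{Id}$. So $Z=t\gamma'(t)$ along each geodesic $\gamma$ from $o$, and $\exp_o$ carries the Euler field $E=x^i\partial_i$ of $T_oF$ to $Z$. Consequently $\hat g=\exp_o^*g_F$ satisfies $\mathcal L_E\hat g=2\hat g$. Its coefficients are thus constant along rays, and hence constant by continuity at the origin. So $\exp_o$ is a local isometry from Euclidean space onto the simply connected manifold $F$, and is therefore an isometry. Thus $F=\mathbb R^k$ and $f=\frac14|x|^2+\min f$, which is the Gaussian soliton.

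Finally, $N$ is compact by Myers' theorem (it is a point if $k=n$). The fibre of $N\times\mathbb R^k\to M$ over a minimum point of $f$ is a closed discrete subset of the compact set $N\times\{0\}$. So the covering is finite, and the Theorem is proved. ∎

## 4. Remarks

**Weaker hypotheses.** As noted in [CMM], an inequality suffices. If $\operatorname{div}^4W\le0$, the first equality in (5) becomes "$\le$" and nothing else changes. The proof also works for $n=3$ under the hypothesis $C_{ijk,kji}\ge0$. Steps 2–4 alone prove the harmonic Weyl classification of [FG, MS].

**Steady and expanding solitons.** Step 1 uses the soliton equation only through $f_{ijk}=-R_{ij,k}$. With $\psi(t)=(s+t)_+^4$, it shows that $C_{ijk,kji}=0$ implies $C=0$ on any gradient soliton for which $-f$ has compact sublevel sets. This covers Theorems 1.2 and 1.3 of [CMM]:

* On a complete steady soliton with $\operatorname{Ric}>0$, a maximum point of $R$ is, by (3), a critical point of the strictly convex function $-f$. So $-f$ grows at least linearly.
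* On a complete expanding soliton with $\operatorname{Ric}\ge0$, we have $\nabla^2(-f)\ge|\lambda|g$. So $-f$ grows at least quadratically.

The three-dimensional steady and expanding classifications in [CMM] depend on further quoted results, which we do not reprove.
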